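\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\mathit{hp}}
\newcommand{\hhp}{\mathit{hhp}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}

\title{History Preserving Bisimilarities\\ Are Decidable for PA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that history preserving and hereditary history preserving bisimilarity are decidable for PA, the process algebra with choice, sequential composition, parallel composition and guarded recursion. Both problems are equivalent, under polynomial-time Turing reductions, to ordinary bisimilarity of context-free processes. Hence they are in 2-EXPTIME and EXPTIME-hard, and they are P-complete for normed PA. Decidability extends to recursive definitions with process parameters, and thus to pushdown threads with fork and join. By contrast, history preserving bisimilarity becomes undecidable when two joined pushdown threads can return values.
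\end{abstract}

\section{Introduction}

Equivalence checking for infinite-state systems has grown around two classes of recursive processes: BPA, where processes are composed in sequence, and BPP, where they are composed in parallel. Interleaving bisimilarity is decidable for both~\cite{CHS95,CHM93}. It is decidable in polynomial time for normed processes, those which can always terminate~\cite{HJM96a,HJM96b}. The class PA, where the two compositions can be freely nested, has proved much harder. For normed PA, Hirshfeld and Jerrum gave a procedure running in doubly exponential nondeterministic time~\cite{HJ99}. No procedure is known for the whole class (see~\cite{Srba} for a survey).

Among the equivalences which take causality into account, the central ones are history preserving (hp-)bisimilarity~\cite{RT88,GG01} and hereditary history preserving (hhp-)bisimilarity~\cite{Bed91,JNW96}. On finite safe Petri nets the first is EXPTIME-complete~\cite{Vog91,JM96} and the second is undecidable~\cite{JNS03}. On unbounded nets both are undecidable~\cite{Jan95,Esp98}. Positive results for infinite-state concurrent systems concentrate on BPP. After several decidability theorems for causal equivalences~\cite{Chr93,KH97,Fro04}, both hp- and hhp-bisimilarity were shown to be decidable there in polynomial time~\cite{Las03,FL05,FJLS10}. These algorithms rely on the fact that the causal order of a BPP computation is a forest: threads fork, but never join. In PA an event can wait for the termination of arbitrarily many threads, each with its own unbounded stack. As far as we know, decidability for PA has remained open for both equivalences, even in the normed case.

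In this paper we show that both equivalences are decidable for all of PA. Moreover, they are no harder than bisimilarity on BPA: we give a polynomial-time Turing reduction to that problem which preserves normedness. This yields a doubly exponential algorithm in general and a polynomial one for normed PA. Specifications are not assumed to be in Greibach normal form, since the expansion law used to obtain that form does not preserve causality.

The proof groups the events of a process according to the set of initial events on which they depend. We call these sets \emph{blocks}. The initial events and their blocks form a finite structure, the \emph{frame} of the process. We show that two processes are equivalent exactly when their frames are, where each block is coloured by the equivalence class of the process that follows it. Thus a join can be inspected without running the threads it waits for, and all backtracking takes place inside a finite frame. Frames can have exponentially many blocks, but a unique factorisation property allows us to compare them in polynomial time.

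The decidability argument also applies to recursive definitions with process parameters, which include pushdown threads. It does depend on joins learning nothing from their threads except that they have terminated. We prove that hp-bisimilarity is undecidable for a single join of two pushdown threads which return values from a finite set.

Section~\ref{se:back} fixes the notation and states the known results that we use. Section~\ref{se:frames} proves the characterisation in terms of frames. Section~\ref{se:dec} derives decidability and Section~\ref{se:compl} the complexity bounds. Section~\ref{se:values} treats return values. Section~\ref{se:conc} discusses related work and open questions.

\section{Background}
\label{se:back}

We recall the two equivalences, the causal semantics of PA and some results about interleaving bisimilarity.

\subsection{Event structures and their equivalences}

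A \emph{(prime) event structure} $\E=(E,\le,\#,\lambda)$ consists of a set of events, a partial order in which every event has finitely many predecessors, a conflict relation and a labelling of events by actions. Conflict is irreflexive and symmetric, and $e\mathrel{\#}e'\le e''$ implies $e\mathrel{\#}e''$. A \emph{configuration} is a finite, downward closed, conflict-free set of events, regarded as a labelled poset. An event $e\notin C$ \emph{can be added} to $C$ if $C\cup\{e\}$ is a configuration. A configuration is \emph{terminal} if no event can be added to it, and $\E$ is \emph{normed} if it has a terminal configuration. The empty structure is normed.

\begin{definition}[hp- and hhp-bisimilarity]
An \emph{hp-bisimulation} between $\E$ and $\E'$ is a set $R$ of isomorphisms $\varphi:C\to C'$ between their configurations such that, for each $\varphi\in R$:
\begin{itemize}
\item (forth) if $e$ can be added to $C$, then $\varphi\cup\{e\mapsto e'\}\in R$ for some $e'$;
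\item (back) if $e'$ can be added to $C'$, then $\varphi\cup\{e\mapsto e'\}\in R$ for some $e$.
\end{itemize}
It is an \emph{hhp-bisimulation} if it is also closed under restriction to subconfigurations. For $\star\in\{\hp,\hhp\}$ we write $\E\sim_\star\E'$ if some $\star$-bisimulation contains the empty map.
\end{definition}

Throughout, $\star$ stands for either $\hp$ or $\hhp$. If $\varphi:C\to C'$ satisfies the forth and back conditions, then $C$ is terminal iff $C'$ is. In particular $\sim_\star$ preserves normedness.

\subsection{The algebra PA}

The terms of PA are built from actions $a$ and variables $X$:
\[
t ::= a \mid X \mid t+t \mid t\cdot t \mid t\parallel t .
\]
A \emph{specification} $\Delta$ assigns a term $\Delta(X)$ to each of finitely many variables. It must be \emph{guarded}: every occurrence of a variable in $\Delta(X)$ lies within the right operand of a sequential composition.

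The operators have their usual meaning on event structures. The structure $\E_1\parallel\E_2$ is the disjoint union, and $\E_1+\E_2$ is the disjoint union with the two parts in conflict. The structure $\E_1\cdot\E_2$ consists of $\E_1$ and one copy of $\E_2$ for each terminal configuration $C$ of $\E_1$. This copy lies above the events of $C$, and is in conflict with the other events of $\E_1$ and with the other copies. Up to isomorphism, $\cdot$ is associative, has the empty structure as its unit, and satisfies
\begin{equation}\label{eq:distr}
(\E_1+\E_2)\cdot\E_3\cong\E_1\cdot\E_3+\E_2\cdot\E_3
\qquad\text{for nonempty }\E_1,\E_2 .
\end{equation}
Guarded equations have a unique solution up to isomorphism, since $n$ unfoldings determine the events of causal depth at most $n$ (cf.~\cite{LG91}). Thus every term $t$ denotes a nonempty event structure $\sem t$, with $\sem X\cong\sem{\Delta(X)}$. The specification is \emph{normed} if every $\sem X$ is. Our problem is to decide, given $\Delta$ and two terms $s,t$, whether $\sem s\sim_\star\sem t$.

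\subsection{Interleaving bisimilarity}

A \emph{BPA system} is a finite set of rules $X\xrightarrow{a}\gamma$, where $\gamma$ is a word of variables, with at least one rule for each variable. It induces the transitions $X\alpha\xrightarrow{a}\gamma\alpha$. A \emph{BPP system} is defined in the same way with multisets in place of words. Such a system is \emph{normed} if every variable can reach the empty word or multiset. A \emph{first-order grammar} is a finite set of rules $A(x_1,\dots,x_r)\xrightarrow{a}w$, where $w$ is a term in $x_1,\dots,x_r$ over a ranked alphabet of nonterminals. Its rules are applied at the root of a term.

\begin{theorem}[known results]\label{th:known}
Ordinary strong bisimilarity is
\begin{enumerate}
\item decidable for first-order grammars~\cite{Sen05,Jan14};
\item in 2-EXPTIME~\cite{BCS95,Jan13} and EXPTIME-hard~\cite{Kie13} for BPA;
\item P-complete for normed BPA~\cite{HJM96a,BGS92};
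\item decidable in polynomial time for normed BPP~\cite{HJM96b}.
\end{enumerate}
\end{theorem}

A BPA system can be read as a PA specification without $\parallel$. Its event structures are computation trees, on which $\sim_\hp$, $\sim_\hhp$ and bisimilarity coincide.

\section{A local characterisation of the equivalences}
\label{se:frames}

In this section we reduce both equivalences to a condition on initial events. We work with an arbitrary set of states, so that the result applies to PA and to its extension in Section~\ref{se:dec}.

\subsection{Heads and frames}

\begin{definition}[fork-join system]
Let $K$ be a set of \emph{states} with a distinguished element $\eps$. The \emph{heads} over $K$ are given by
\[
h ::= a\cdot k \mid h+h \mid h\parallel h \mid (h\parallel h)\cdot k \qquad (k\in K),
\]
where $(h\parallel h')\cdot\eps$ is identified with $h\parallel h'$. A \emph{fork-join system} assigns an event structure $\sem k$ to each state and a head $h_k$ to each state $k\ne\eps$, so that $\sem\eps$ is empty and $\sem k\cong\sem{h_k}$.
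\end{definition}

We call $a\cdot k$ a \emph{leaf} and $h\parallel h'$ a \emph{parallel head}. For a parallel head $g$ and $k\ne\eps$, we call $g\cdot k$ a \emph{join} with \emph{body} $g$. In both $a\cdot k$ and $g\cdot k$, the state $k$ is the \emph{continuation}. We apply $\sim_\star$ and the word ``normed'' to states through $\sem\cdot$. Heads denote nonempty structures, so $\eps$ is equivalent only to itself.

\begin{definition}[frame of a head]
The \emph{vertices} of $h$ are its occurrences of leaves. Two vertices are \emph{adjacent} if their least common ancestor is a $\parallel$. Certain cliques $B$ of this graph are \emph{blocks}, each with a continuation $\kappa(B)\in K$. A clique is \emph{complete} if it is maximal and every block contained in it has a normed continuation. Blocks are defined inductively:
\begin{itemize}
\item the only block of $a\cdot k$ is the singleton of its vertex, with continuation $k$;
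\item the blocks of $h+h'$ and of $h\parallel h'$ are those of $h$ and those of $h'$;
\item the blocks of a join $g\cdot k$ are those of $g$, together with all complete cliques of $g$, which receive the continuation $k$.
\end{itemize}
\end{definition}

A maximal clique of a parallel head meets both operands, so it is not a block of that head. Hence the blocks created at a join are new and have at least two vertices. A block $A$ strictly contained in one of them is a block of the body, because a block created at a higher join meets both operands of that higher join's body. Therefore
\begin{equation}\label{eq:normed}
\text{if $A\subsetneq B$ are blocks, then $\kappa(A)$ is normed.}
\end{equation}

\begin{example}[blocks]
Consider $(((a\cdot k_1+b\cdot k_2)\parallel c\cdot k_3)\cdot k)\parallel d\cdot k_4$, where $k\neq\eps$ and only $k_2$ is unnormed. Its maximal cliques are $\{a,c,d\}$ and $\{b,c,d\}$. The only block which is not a singleton is $\{a,c\}$. The clique $\{b,c\}$ is not a block, since after $b$ the join can never be passed.
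\end{example}

\begin{lemma}[configurations of a head]\label{le:conf}
The configurations of $\sem h$ can be identified with the pairs $(S,(D_B)_B)$, where $S$ is a clique and $D_B$ is a configuration of $\sem{\kappa(B)}$ for each block $B\subseteq S$, such that
\begin{equation}\label{eq:conf}
\text{if $D_B\ne\emptyset$, then $D_A$ is terminal for every block $A\subsetneq B$.}
\end{equation}
Under this identification:
\begin{enumerate}
\item the configuration is the disjoint union of $S$ and the $D_B$, and inclusions between configurations are componentwise;
\item its minimal events form $S$, and the predecessors of $e\in D_B$ outside $D_B$ are the vertices of $B$ and the events of the $D_A$ with $A\subsetneq B$;
\item it is terminal iff $S$ is maximal and every $D_B$ is terminal.
\end{enumerate}
In particular, $\sem h$ is normed iff $h$ has a complete clique.
\end{lemma}

\begin{proof}
By induction on $h$. The case of a leaf is immediate. A configuration of a sum is a configuration of one of its nonempty operands, and a configuration of a parallel head is a pair of configurations of its operands. Cliques decompose in the same way, which settles these two cases.

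A configuration of a join $g\cdot k$ consists of a configuration $C=(S,(D_A)_A)$ of $\sem g$ and a configuration $D$ of $\sem k$, where $D$ is empty unless $C$ is terminal. If $S$ is not complete in $g$, then $C$ is not terminal by item~3. So $D=\emptyset$, and $S$ contains no new block. If $S$ is complete in $g$, then $S$ is the only new block contained in $S$, all the other blocks in $S$ are proper subsets of it, and we put $D_S=D$. The restriction on $D$ is then exactly~\eqref{eq:conf} for $B=S$. The events of $D$ lie above all of $C$, and the whole configuration is terminal iff both $C$ and $D$ are. This gives items 1--3. \qed
\end{proof}

Call the set of minimal events below an event its \emph{root}. By item~2, $D_B$ consists of the non-minimal events of the configuration whose root is $B$.

\subsection{Stable equivalences}

A \emph{frame} is a finite graph with a family of nonempty cliques, called blocks, which includes all singletons and in which each block has a colour. Given an equivalence $\equiv$ on states, a head $h$ determines a frame $F_\equiv(h)$. The colour of a block $B$ is the class of $\kappa(B)$, paired with the action of the vertex when $B$ is a singleton.

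\begin{definition}[bisimulation of frames]
A \emph{matching} between frames $F$ and $F'$ is a bijection $f:S\to S'$ between cliques such that each $B\subseteq S$ is a block iff $f(B)$ is, in which case the two have the same colour. An \emph{hp-bisimulation} between $F$ and $F'$ is a set of matchings satisfying the forth and back conditions for adding a vertex to a clique. It is an \emph{hhp-bisimulation} if it is also closed under restriction. We write $F\simeq_\star F'$ if some $\star$-bisimulation contains the empty map.
\end{definition}

Bisimulations can be inverted and composed, so $\simeq_\star$ is an equivalence. A bisimulation remains one when colours are merged.

\begin{definition}[stability]
An equivalence $\equiv$ on $K$ is \emph{$\star$-stable} if $\{\eps\}$ is one of its classes and $F_\equiv(h_k)\simeq_\star F_\equiv(h_{k'})$ whenever $k\equiv k'\ne\eps$.
\end{definition}

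\begin{proposition}\label{pr:split}
The equivalence $\sim_\star$ is $\star$-stable.
\end{proposition}

\begin{proof}
Let $R$ be a $\star$-bisimulation between $\sem{h_k}$ and $\sem{h_{k'}}$ containing the empty map. Let $Z$ consist of the members of $R$ whose domain contains only minimal events. Isomorphisms preserve minimality, so $Z$ is a set of label preserving bijections between cliques. It contains the empty map, satisfies forth and back, and is closed under restriction if $R$ is. It remains to show that each $f:S\to S'$ in $Z$ is a matching. By symmetry it suffices to take a block $B\subseteq S$ and prove that $B'=f(B)$ is a block with $\kappa(B)\sim_\star\kappa(B')$.

By~\eqref{eq:normed} there is a configuration $C=(S,(D_A)_A)$ in which $D_A$ is terminal for $A\subsetneq B$ and empty for all other $A$. Using the forth condition, extend $f$ to some $\varphi:C\to C'$ in $R$, and write $C'=(S',(D'_{A'})_{A'})$.

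We claim that $B'$ is a block and that $D'_{A'}$ is terminal for every block $A'\subsetneq B'$. This is trivial if $B$ is a singleton. Otherwise $\kappa(B)\ne\eps$, so a non-minimal event with root $B$ can be added to $C$. Its partner is a non-minimal event with root $B'$ which can be added to $C'$, and the claim follows from Lemma~\ref{le:conf}.

Since $\varphi$ preserves roots and $D_B$ is empty, $D'_{B'}$ is empty as well. Thus the extensions of $C$ by non-minimal events with root $B$ correspond exactly to the configurations of $\sem{\kappa(B)}$, and likewise for $C'$ and $B'$. The maps $\psi$ between such configurations with $\varphi\cup\psi\in R$ include the empty map. They satisfy forth and back, because partners have corresponding roots, and they are closed under restriction if $R$ is. Hence $\kappa(B)\sim_\star\kappa(B')$. \qed
\end{proof}

\begin{proposition}\label{pr:glue}
Every $\star$-stable equivalence $\equiv$ is contained in $\sim_\star$.
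\end{proposition}

\begin{proof}
For $k\equiv k'\ne\eps$, fix a $\star$-bisimulation $Z_{k,k'}$ between the two frames which contains the empty map. We define sets $R_{k,k'}$ for all $k\equiv k'$ simultaneously, by induction on the size of their members. Put $R_{\eps,\eps}=\{\emptyset\}$. Otherwise, a map $\varphi$ between configurations $(S,(D_B)_B)$ and $(S',(D'_{B'})_{B'})$ belongs to $R_{k,k'}$ if it is the union of
\begin{itemize}
\item a matching $f:S\to S'$ in $Z_{k,k'}$, and
\item a map $\varphi_B:D_B\to D'_{f(B)}$ in $R_{\kappa(B),\kappa(f(B))}$ for each block $B\subseteq S$.
\end{itemize}
Each $\varphi_B$ is smaller than $\varphi$, since $B$ is nonempty. Every such $\varphi$ is an isomorphism by Lemma~\ref{le:conf}, and every $R_{k,k'}$ contains the empty map.

We prove forth and back together, by induction on the size of $\varphi$. By symmetry we consider only forth. If a vertex is added to $S$, we extend $f$ within $Z_{k,k'}$ and use the empty map for each new block. Suppose instead that an event $e$ is added to $D_B$. By~\eqref{eq:conf}, $D_A$ is terminal for every block $A\subsetneq B$. The induction hypothesis for $\varphi_A$ shows that $D'_{f(A)}$ is terminal, and the sets $f(A)$ are all the blocks strictly inside $f(B)$. The induction hypothesis for $\varphi_B$ gives a partner $e'$ which can be added to $D'_{f(B)}$. In particular $D'_{f(B)}$ is not terminal, so the components of all larger blocks are empty. Adding $e'$ therefore preserves~\eqref{eq:conf}, and $\varphi\cup\{e\mapsto e'\}\in R_{k,k'}$.

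Finally, restricting $\varphi$ to a subconfiguration amounts to restricting $f$ and the $\varphi_B$. So for $\star=\hhp$, closure under restriction follows by the same induction. \qed
\end{proof}

Together, the two propositions give the desired characterisation.

\begin{theorem}[local characterisation]\label{th:local}
In every fork-join system, $\sim_\star$ is the greatest $\star$-stable equivalence.
\end{theorem}

\section{Decidability}
\label{se:dec}

We now turn stability into ordinary bisimilarity, for a class of finitely presented systems which contains PA.

\subsection{Fork-join grammars}

\begin{definition}[fork-join grammar]
A \emph{fork-join grammar} consists of a finite ranked alphabet containing the constant $\eps$ and, for each other symbol $A$, an equation $A(x_1,\dots,x_r)=h_A$. Here $h_A$ is a head whose continuations are terms in $x_1,\dots,x_r$.
\end{definition}

The equations are guarded, so they define a fork-join system. Its states are the ground terms, and the head of $A(\vec k)$ is $h_A[\vec k/\vec x]$. The grammars without $\parallel$ are the first-order grammars, with $\eps$ in place of terms without transitions. They include pushdown automata (see~\cite{Jan14}).

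To present a PA specification in this form, take one unary symbol for each subterm of $\Delta$ and of the two terms to be compared. We write $t_1\dots t_m$ for $t_1(\dots t_m(\eps)\dots)$, so that states are words of subterms. The equation for $t$ is $t(x)=H(t,x)$, where
\begin{align*}
H(a,w)&=a\cdot w, & H(s+t,w)&=H(s,w)+H(t,w),\\
H(X,w)&=H(\Delta(X),w), & H(s\parallel t,w)&=(H(s,\eps)\parallel H(t,\eps))\cdot w,\\
H(s\cdot t,w)&=H(s,t(w)).
\end{align*}
The recursion never enters the right operand of a sequential composition. By guardedness it unfolds at most one variable along each branch, so the grammar has polynomial size. Put $\sem{t_1\dots t_m}=\sem{t_1}\cdot\ldots\cdot\sem{t_m}$. Associativity and~\eqref{eq:distr} give $\sem{H(t,\alpha)}\cong\sem t\cdot\sem\alpha$, by induction along the recursion. Hence this is a fork-join system in which the one-letter word $t$ denotes $\sem t$.

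\subsection{Observing initial events}

Let the \emph{type} of a state record whether it is $\eps$ and whether it is normed. The type of $A(\vec k)$ is a computable function of $A$ and the types of $\vec k$. To see this, read $+$ as disjunction, $\parallel$ and $\cdot$ as conjunction, and actions and $\eps$ as true. The equations then have a least solution in monotone Boolean functions, reached by a finite iteration. A state which evaluates to true is normed, by induction on the stage of the iteration. The converse follows by induction on the size of a terminal configuration.

We replace each symbol by one copy for each vector of argument types, and keep only the states in which these copies are used correctly. The graph and the blocks of the head of $A(\vec k)$ now depend only on $A$. The continuation of a block $B$ is $w_B[\vec k/\vec x]$, for a term $w_B$ computable from $A$ and $B$.

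The next construction separates observing an event from executing it, as in the logic of Baldan and Crafa~\cite{BC14}. Here only initial events need to be observed, so the observations fit into a nonterminal.

\begin{definition}[observation grammar]
The first-order grammar $\G_\star$ has the constant $\eps$, without rules, and a nonterminal $A^\sigma$ for each symbol $A\ne\eps$ and each sequence $\sigma=v_1\dots v_m$ of distinct vertices forming a clique of $h_A$. For empty $\sigma$ we identify $A^\sigma$ with $A$. The rules are
\[
\begin{array}{l@{\qquad}l}
A^\sigma(\vec x)\xrightarrow{\mathsf{observe}\ a}A^{\sigma v}(\vec x)
 &\text{if $v$ has action $a$ and can be added to $\sigma$;}\\[1mm]
A^\sigma(\vec x)\xrightarrow{\mathsf{enter}\ I}w_B
 &\text{if $I\subseteq\{1,\dots,m\}$ and $B=\{v_i\mid i\in I\}$ is a block;}\\[1mm]
A^\sigma(\vec x)\xrightarrow{\mathsf{forget}\ i}A^{\sigma\setminus v_i}(\vec x)
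 &\text{if $1\le i\le m$ and $\star=\hhp$.}
\end{array}
\]
\end{definition}

\begin{lemma}\label{le:obs}
Two states are related by $\sim_\star$ iff they are bisimilar in $\G_\star$.
\end{lemma}

\begin{proof}
For sequences of the same length, let $\sigma\mapsto\sigma'$ denote the bijection which preserves positions.

($\Rightarrow$) Relate $\eps$ to itself. Relate $A^\sigma(\vec k)$ to $A'^{\sigma'}(\vec k')$ when $\sigma\mapsto\sigma'$ belongs to a $\star$-bisimulation between the frames of $A(\vec k)$ and $A'(\vec k')$, coloured by $\sim_\star$. By Proposition~\ref{pr:split} this relation contains $\sim_\star$. The $\mathsf{observe}$ moves are answered by forth and back, and the $\mathsf{forget}$ moves by restriction. Since $\sigma\mapsto\sigma'$ is a matching, the two terms have the same $\mathsf{enter}$ moves, and these lead to $\sim_\star$-related states. So the relation is a bisimulation.

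($\Leftarrow$) We show that bisimilarity $\approx$ in $\G_\star$ is $\star$-stable on states, and apply Proposition~\ref{pr:glue}. Only $\eps$ has no transitions. Given $A(\vec k)\approx A'(\vec k')$, consider all label preserving maps $\sigma\mapsto\sigma'$ with $A^\sigma(\vec k)\approx A'^{\sigma'}(\vec k')$. They include the empty map. The $\mathsf{enter}$ moves show that they are matchings for the colouring by $\approx$. The $\mathsf{observe}$ moves give forth and back, and the $\mathsf{forget}$ moves, when present, give closure under restriction. \qed
\end{proof}

Theorem~\ref{th:known}(1) now applies.

\begin{theorem}[decidability]\label{th:dec}
Hp-bisimilarity and hhp-bisimilarity are decidable for fork-join grammars, and in particular for PA.
\end{theorem}

\section{From PA to BPA in polynomial time}
\label{se:compl}

The grammar $\G_\star$ has exponential size. For PA we can do better, by comparing frames directly and treating the parallel part of a head as a single action.

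Call an equivalence on states \emph{proper} if $\{\eps\}$ is a class and no class contains both normed and unnormed states. All frames in this section are coloured by proper equivalences, which need only be defined on the continuations that occur. Colours then determine which cliques are complete. When the colouring is clear we write $h$ for its frame.

\subsection{Factorisation of frames}

The \emph{product} $F\parallel F'$ of two frames is their disjoint union with all edges between the two parts added, and no new blocks. The relation $\simeq_\star$ is a congruence for products, as one sees by taking unions of matchings. For a clique $S$, let $F/S$ be the subframe induced on the vertices outside $S$ which are adjacent to all of $S$. The \emph{width} of a frame is the largest size of a clique. It is additive on products and invariant under $\simeq_\star$.

\begin{lemma}[properties of bisimulations]\label{le:facts}
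Let $Z$ be a $\star$-bisimulation between $F$ and $F'$, and let $f:S\to S'$ belong to $Z$.
\begin{enumerate}
\item $S$ is maximal iff $S'$ is maximal, and $S$ is complete iff $S'$ is complete.
\item $F/S\simeq_\star F'/S'$.
\item If $\star=\hhp$ and $\{v\mapsto v'\}\in Z$, then the members of $Z$ between the connected components of $v$ and $v'$ form an hhp-bisimulation between these components.
\end{enumerate}
Moreover, let $g,g'$ be parallel heads and let $k,k'$ be states.
\begin{enumerate}
\setcounter{enumi}{3}
\item Every $\star$-bisimulation between $g\cdot k$ and $g'\cdot k'$ is one between $g$ and $g'$.
\item A $\star$-bisimulation between $g$ and $g'$ is one between $g\cdot k$ and $g'\cdot k'$, provided that $k\equiv k'$ or that none of its members has a complete domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from forth and back and the preservation of colours. For item~2, take the maps $f'$ between cliques of $F/S$ and $F'/S'$ with $f\cup f'\in Z$.

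In item~3, only forth and back at the empty map need an argument. Suppose that $\{u\mapsto u'\}\in Z$ and that $z$ is adjacent to $u$. Extending and then restricting gives $\{z\mapsto z'\}\in Z$ with $z'$ adjacent to $u'$. Following paths from $v$, we find a partner in the component of $v'$ for each vertex in the component of $v$. The converse is symmetric.

For items 4 and 5, a maximal clique contained in the domain or range of a matching is the whole of that domain or range. The blocks of $g$ are the blocks of $g\cdot k$ which are not maximal cliques. When $k\ne\eps$, the remaining blocks are the complete cliques of $g$. Both items now follow from item~1. \qed
\end{proof}

A frame is \emph{prime} if it is nonempty and not $\simeq_\star$-equivalent to a product of two nonempty frames. The next proof adapts the argument of Milner and Moller~\cite{MM93} (see also~\cite{Chr93}).

\begin{lemma}[unique factorisation]\label{le:unique}
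Up to $\simeq_\star$ and the order of the factors, every frame is a product of primes in exactly one way. In particular, $F\parallel G\simeq_\star F'\parallel G$ implies $F\simeq_\star F'$.
\end{lemma}

\begin{proof}
Existence follows by induction on the width. Call the passage from $F$ to $F/\{v\}$ a \emph{move}. A move decreases the width, and a move of a product is a move of one factor. By Lemma~\ref{le:facts}(2), equivalent frames can answer each other's moves with equivalent results.

Take a counterexample $\prod_iP_i^{m_i}\simeq_\star\prod_iP_i^{n_i}$ of least width, where the $P_i$ are pairwise inequivalent primes listed by nondecreasing width. After any move, the multiplicity of each prime is well defined. A move in $P_i$ lowers the multiplicity of $P_i$ by one and does not change that of $P_l$ for $l>i$. Let $j$ be the largest index with $m_j\ne n_j$, say $m_j>n_j$.

Suppose that some $P_i$ with $i>j$ occurs. The same such primes occur on both sides. Among their moves, choose one which raises the multiplicity of $P_j$ the most, say by $d\ge0$. On the left it yields multiplicity $m_j+d$, while every move on the right yields at most $n_j+d$. This is impossible.

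So no such prime occurs, and no move raises the multiplicity of $P_j$. If $m_i>0$ for some $i<j$, a move in $P_i$ on the left keeps multiplicity $m_j$ and cannot be answered. Hence the left side is $P_j^{m_j}$, and $m_j\ge2$ because $P_j$ is prime. Every move on the left yields multiplicity $m_j-1$. On the right, move in $P_j$ if $n_j>0$, and anywhere otherwise. The resulting multiplicity is less than $m_j-1$, a contradiction. \qed
\end{proof}

\subsection{Comparing frames}

The input to the algorithms below consists of heads in which each continuation is replaced by its class, marked as normed or unnormed. Blocks are never listed. Whether a subhead has a complete clique, or one through a given vertex, is computed bottom-up. A leaf needs a normed continuation, a sum needs such a clique in one operand, and a parallel head needs one in each operand. A join needs one in its body, and a normed continuation.

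For hhp-bisimilarity we extend the decomposition of~\cite{FL05} to joins.

\begin{proposition}[hhp-equivalence of frames]\label{pr:hhp}
Whether $h\simeq_\hhp h'$ is decidable in polynomial time.
\end{proposition}

\begin{proof}
Normalise both heads bottom-up as follows. Replace a join by its body if the body has no complete clique. Flatten nested parallel compositions into multisets of factors, and nested sums into \emph{sets} of summands. Identify a sum with one element with that element. These steps preserve $\simeq_\hhp$. Indeed, the first does not change the frame, we have $h+h\simeq_\hhp h$, and $\simeq_\hhp$ is a congruence for sums, products and, by Lemma~\ref{le:facts}(5), joins.

A normal form is thus a leaf, a join whose body is a product with a complete clique, a product of at least two non-products, or a sum of at least two distinct non-sums. Normal forms are computed and compared in polynomial time, as labelled unordered trees. We show that equivalent normal forms $n,n'$ are equal, by induction on their total size.

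Consider a sum occurring in $n$ or $n'$. Its summands are its connected components, and they are pairwise inequivalent by the induction hypothesis. By Lemma~\ref{le:facts}(3), the sum is not equivalent to a connected frame. In particular it is prime. Leaves are prime because they have width one. A join in normal form has a block which is a maximal clique. This property is invariant under $\simeq_\hhp$ and fails for products of nonempty frames, so joins are prime as well.

If one of $n,n'$ is a sum, then so is the other, and each summand of either is equivalent to a summand of the other by Lemma~\ref{le:facts}(3). If one is a product, then so is the other, and their factors correspond bijectively by Lemma~\ref{le:unique}. In both cases the induction hypothesis gives $n=n'$. Otherwise, comparing widths, both are leaves or both are joins. Equivalent leaves are equal. For two joins, matching a block which is a maximal clique shows that the continuations have the same class. The bodies are equivalent by Lemma~\ref{le:facts}(4), hence equal. \qed
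\end{proof}

For hp-bisimilarity we describe what remains of a head $h$ after a vertex $v$ is chosen. Let $g_1\cdot k_1,\dots,g_m\cdot k_m$ be the joins which create a block containing $v$, listed from $v$ upwards. They cut the path from $v$ to the root into $m+1$ segments. Each $\parallel$ on the path has one operand off the path. Let $Q_i$ be the product of these operands along the $i$-th segment. Only $Q_{m+1}$ can be empty.

A block which avoids $v$ and whose vertices are all adjacent to $v$ cannot be created at a join above $v$, since it would not be maximal there. Hence $h/\{v\}=Q_1\parallel\dots\parallel Q_{m+1}$. The blocks containing $v$ are exactly the sets
\begin{equation}\label{eq:chain}
\{v\}\cup T_1\cup\dots\cup T_i
\qquad(0\le i\le m,\ T_l\text{ a complete clique of }Q_l).
\end{equation}
To see this, let $i\ge1$. The body $g_i$ has a complete clique through $v$, and its restriction to the body of any lower join above $v$ is complete. So the continuation of $v$ and $k_1,\dots,k_{i-1}$ are normed. Now any maximal clique of $g_i$ through $v$ consists of $v$ and maximal cliques $T_l$ of $Q_l$ for $l\le i$. The blocks of $g_i$ through $v$ have normed continuations, so this clique is complete iff all the $T_l$ are.

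The \emph{profile} of $v$ consists of the colour of $\{v\}$, the classes of $k_1,\dots,k_m$ and the $\simeq_\hp$-classes of $Q_1,\dots,Q_m$. Its \emph{remainder} is $Q_{m+1}$.

\begin{lemma}[profiles]\label{le:profile}
The map $\{v\mapsto v'\}$ belongs to an hp-bisimulation between $h$ and $h'$ iff $v$ and $v'$ have the same profile and $\simeq_\hp$-equivalent remainders.
\end{lemma}

\begin{proof}
($\Leftarrow$) For $1\le i\le m+1$, take an hp-bisimulation $Z_i$ between $Q_i$ and $Q'_i$ containing the empty map. The maps $\{v\mapsto v'\}\cup f_1\cup\dots\cup f_{m+1}$ with $f_i\in Z_i$ satisfy forth and back. They are matchings: a block avoiding $v$ lies in one $Q_i$, and the blocks containing $v$ are dealt with by~\eqref{eq:chain} and Lemma~\ref{le:facts}(1).

($\Rightarrow$) Choose complete cliques $T_1,\dots,T_m$ and put $B_i=\{v\}\cup T_1\cup\dots\cup T_i$. Within the bisimulation, extend $f_0=\{v\mapsto v'\}$ successively to matchings $f_i$ with domain $B_i$. The blocks through $v$ inside $B_m$ are $B_0\subsetneq\dots\subsetneq B_m$. Their images are therefore all the blocks through $v'$ inside $f_m(B_m)$. By~\eqref{eq:chain} for $v'$, for $1\le i\le m$ the image of $B_i$ is created at the $i$-th join of $v'$. Thus $m\le m'$ and $k_i\equiv k'_i$. By symmetry $m=m'$. Applying Lemma~\ref{le:facts}(2) to $f_i$ gives
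\[
Q_{i+1}\parallel\dots\parallel Q_{m+1}\ \simeq_\hp\ Q'_{i+1}\parallel\dots\parallel Q'_{m+1}
\qquad(0\le i\le m).
\]
Cancellation (Lemma~\ref{le:unique}) yields $Q_i\simeq_\hp Q'_i$ for all $i$. \qed
\end{proof}

\begin{proposition}[hp-equivalence of frames]\label{pr:hp}
Whether $\{v\mapsto v'\}$ belongs to an hp-bisimulation between $h$ and $h'$ is decidable in polynomial time.
\end{proposition}

\begin{proof}
Consider the BPP system whose variables are the subheads of $h$ and $h'$. A subhead has one rule for each of its vertices. The rule is labelled by the profile of the vertex in that subhead, and leads to its remainder, read as a multiset of subheads. Rules decrease the width, so the system is normed.

In a product of subheads, a vertex has the same profile as in its own factor, and its remainder is multiplied by the other factors. This is exactly the transition rule of BPP. Two frames are $\simeq_\hp$-equivalent iff each vertex of either is paired with a vertex of the other by a one-point map in some hp-bisimulation. By Lemma~\ref{le:profile} and induction on the width, $\simeq_\hp$ on products of subheads is therefore bisimilarity in this system.

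We construct the system in order of increasing width. The labels for a subhead of width $d$ require comparisons between products $Q_i$ of width less than $d$. These involve only variables whose rules are already known, and such variables form a normed subsystem. So the comparisons can be made by Theorem~\ref{th:known}(4). There are polynomially many products $Q_i$ altogether, each of polynomial size. Lemma~\ref{le:profile} then answers the question. \qed
\end{proof}

\subsection{The reduction}

We return to the fork-join system of a PA specification. By the definition of $H$, the head of a word $t\alpha$ is a sum of heads $p\cdot\gamma\alpha$, where the list of pairs $(p,\gamma)$ depends only on $t$. Here $\gamma$ is a word, and $p$ is either a parallel head or a leaf $a\cdot\eps$. In the latter case $p\cdot\gamma\alpha$ means $a\cdot\gamma\alpha$. We call $p$ a \emph{phase}. The summands are the connected components of the frame.

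Let $N$ consist of $\eps$ and the continuations occurring inside phases. This set has polynomial size, since phases do not involve the tail $\alpha$. Fix a proper equivalence $\equiv$ on $N$.

An \emph{entry} is a pair $(p,I)$, where $p$ is a phase and $I$ is a singleton set of its vertices if $\star=\hp$, and the empty set if $\star=\hhp$. Entries $(p,I)$ and $(p',I')$ are \emph{equivalent} if the bijection $I\to I'$ belongs to a $\star$-bisimulation between $F_\equiv(p)$ and $F_\equiv(p')$. We write $[p,I]$ for the class of an entry. An entry is \emph{live} if $I$ is contained in a complete clique of $p$. By Lemma~\ref{le:facts}(1), liveness depends only on the class, and so does whether $p$ is a leaf.

\begin{definition}[the system $\B_\equiv$]
The variables of the BPA system $\B_\equiv$ are the subterms and a new variable $\bot$. The only rule for $\bot$ is a loop with a fresh label. For each pair $(p,\gamma)$ of a subterm $t$ and each entry $(p,I)$ there is a rule
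\[
t\xrightarrow{[p,I]}\gamma\quad\text{if the entry is live,}
\qquad\qquad
t\xrightarrow{[p,I]}\bot\quad\text{otherwise.}
\]
We write $\approx$ for bisimilarity in $\B_\equiv$ on words without $\bot$.
\end{definition}

By Propositions~\ref{pr:hhp} and~\ref{pr:hp}, $\B_\equiv$ is computable from $\equiv$ in polynomial time.

\begin{lemma}\label{le:proper}
A word of subterms is a normed state iff it can reach $\eps$ in $\B_\equiv$. Consequently $\approx$ is proper.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:conf}, a phase $p$ has a live entry iff $\sem p$ is normed. A terminal configuration of $\sem{t\alpha}$ consists of a nonempty terminal configuration of $\sem p$ and a terminal configuration of $\sem{\gamma\alpha}$, for some pair $(p,\gamma)$ of $t$. Words starting with $\bot$ never reach $\eps$. The two implications follow by induction on the size of the configuration and on the length of the path, respectively. Finally, $\eps$ is the only word without transitions. \qed
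\end{proof}

\begin{proposition}\label{pr:complete}
If $\equiv$ contains the restriction of $\sim_\star$ to $N$, then ${\sim_\star}\subseteq{\approx}$.
\end{proposition}

\begin{proof}
We show that $\sim_\star$, together with all pairs $(\bot\alpha,\bot\alpha')$, is a bisimulation. Let $t\alpha\sim_\star t'\alpha'$. By Proposition~\ref{pr:split} there is a $\star$-bisimulation $Z$ between their frames, coloured by $\sim_\star$, which contains the empty map.

Consider a transition given by a summand $p\cdot\gamma\alpha$ and an entry $(p,I)$. Choose a vertex $v$ of $p$ with $I\subseteq\{v\}$. Choose $v'$ with $\{v\mapsto v'\}\in Z$, and let $p'\cdot\gamma'\alpha'$ be its summand. If $\star=\hp$, let $Z'$ consist of the members of $Z$ which send $v$ to $v'$. If $\star=\hhp$, let $Z'$ be given by Lemma~\ref{le:facts}(3). In both cases $Z'$ is a $\star$-bisimulation between the two summands. It contains $\{v\mapsto v'\}$, and it contains the bijection $I\to I'$ for an entry $(p',I')$.

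If one phase is a leaf, then so is the other, by Lemma~\ref{le:facts}(1). Their actions agree and $\gamma\alpha\sim_\star\gamma'\alpha'$, as required.

Otherwise $Z'$ is a $\star$-bisimulation between $p$ and $p'$ by Lemma~\ref{le:facts}(4). It remains one for the coarser colouring by $\equiv$, so $[p,I]=[p',I']$. If the entries are not live, the two transitions lead to $\bot\alpha$ and $\bot\alpha'$. If they are live, some member of $Z'$ maps a complete clique $S$ of $p$ to a complete clique $S'$ of $p'$. Now $S$ is a block of $p\cdot\gamma\alpha$ iff $\gamma\alpha\ne\eps$, and similarly for $S'$. Hence either both words are empty, or $S$ and $S'$ are blocks of the same colour. In both cases $\gamma\alpha\sim_\star\gamma'\alpha'$. \qed
\end{proof}

\begin{proposition}\label{pr:sound}
If ${\equiv}\subseteq{\approx}$, then ${\approx}\subseteq{\sim_\star}$.
\end{proposition}

\begin{proof}
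By Proposition~\ref{pr:glue} it suffices to show that $\approx$ is $\star$-stable. It is proper by Lemma~\ref{le:proper}. Let $t\alpha\approx t'\alpha'$, and take a summand $p\cdot\gamma\alpha$ and an entry $(p,I)$. The corresponding transition is answered through a summand $p'\cdot\gamma'\alpha'$ and an equivalent entry $(p',I')$.

Take a $\star$-bisimulation witnessing this equivalence, and keep only its members which extend the bijection $I\to I'$. For $\star=\hhp$ this removes nothing. Since ${\equiv}\subseteq{\approx}$, the result is a $\star$-bisimulation between $p$ and $p'$ coloured by $\approx$. If the entries are live, then $\gamma\alpha\approx\gamma'\alpha'$. If they are not, no member has a complete domain. Thus we have a $\star$-bisimulation between the two summands, by Lemma~\ref{le:facts}(5), or directly if the phases are leaves.

Take the union of these bisimulations over all summands and entries on both sides, and add the empty map. Forth and back hold at nonempty maps, since a nonempty clique can only be extended within its own summand. They hold at the empty map, since every vertex has been given a partner. Closure under restriction is preserved by unions. Hence the frames of $t\alpha$ and $t'\alpha'$, coloured by $\approx$, are $\simeq_\star$-equivalent. \qed
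\end{proof}

It remains to find an equivalence which satisfies both hypotheses.

\begin{theorem}[complexity]\label{th:compl}
Hp-bisimilarity and hhp-bisimilarity on PA are each equivalent to bisimilarity on BPA under polynomial-time Turing reductions which preserve normedness. Hence they are in 2-EXPTIME and EXPTIME-hard, and they are P-complete on normed PA.
\end{theorem}

\begin{proof}
BPA is a fragment of PA on which the three equivalences coincide. This gives one reduction, and the lower bounds.

For the other, compute the normed subterms in polynomial time from the Boolean reading of $\Delta$. A word is normed iff all its letters are. Let $\equiv_0$ be the coarsest proper equivalence on $N$. Given $\equiv_i$, construct $\B_{\equiv_i}$, with bisimilarity $\approx_i$, and put ${\equiv_{i+1}}={\equiv_i}\cap{\approx_i}$. This takes polynomial time and at most $|N|^2$ bisimilarity queries.

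By Proposition~\ref{pr:complete} and induction, every $\equiv_i$ contains the restriction of $\sim_\star$ to $N$. After at most $|N|$ rounds we have ${\equiv_{i+1}}={\equiv_i}$, that is, ${\equiv_i}\subseteq{\approx_i}$. Propositions~\ref{pr:complete} and~\ref{pr:sound} then give ${\approx_i}={\sim_\star}$, and one more query compares the input terms.

If the specification is normed, then all words are normed and all entries are live. So $\bot$ can be omitted, and every $\B_{\equiv_i}$ is normed by Lemma~\ref{le:proper}. The bounds follow from Theorem~\ref{th:known}. \qed
\end{proof}

\begin{example}[absorption under a join]
Let $s=(a\parallel(b+c))\cdot X+((a+c)\parallel b)\cdot X$ and $t=s+(a\parallel b)\cdot X$. For $\star=\hp$, the entry of $a\parallel b$ at $a$ is equivalent to that of $(a+c)\parallel b$ at $a$. Its entry at $b$ is equivalent to that of $a\parallel(b+c)$ at $b$. Thus $s$ and $t$ have the same BPA rules, and $\sem s\sim_\hp\sem t$. For $\star=\hhp$, the three phases have distinct normal forms. Then $t$ has a label which $s$ lacks, and $\sem s\not\sim_\hhp\sem t$.
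\end{example}

\section{Threads which return values}
\label{se:values}

In Lemma~\ref{le:conf}, the continuation of a block does not depend on how its threads terminate. We show that decidability of hp-bisimilarity is lost without this property.

A \emph{thread} is a pushdown automaton without silent moves, in which a computation has no further move exactly when it reaches a \emph{halting} control state. That state is its return value. Its event structure is its computation tree. Let $P_1,P_2$ be threads and let $\rho$ map pairs of return values to actions. The structure $(P_1\parallel P_2)\triangleright\rho$ is defined like $(P_1\parallel P_2)\cdot a$, except that each final event is labelled by $\rho$ applied to the two values returned. For constant $\rho$, these processes are covered by Theorem~\ref{th:dec}.

\begin{theorem}[return values]
Hp-bisimilarity is undecidable for processes of the form $(P_1\parallel P_2)\triangleright\rho$.
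\end{theorem}

\begin{proof}
Let $M_1,M_2$ be pushdown automata without silent moves, which accept by final state and never empty their stack. It is undecidable whether they accept a common word~\cite{HU79}. We may assume that their transitions have distinct names. We may also assume that each control state records the number of letters read modulo~$4$, and the last letter read, initially a common dummy. Call a pair of control states
\begin{itemize}
\item \emph{bad}, if the counts differ by $2$, or the counts agree and the last letters differ;
\item \emph{accepting}, if the counts and the last letters agree and both states are final.
\end{itemize}

The thread $P_j$ simulates $M_j$ and keeps a register $r_j\in\mathbb Z_2^2$ in its control state, initially $(0,0)$. When it simulates the $n$-th transition of a run, it may either flip or keep coordinate $n\bmod2$ of $r_j$. Both moves are labelled by the name of the transition. At any time it can halt by an action $\mathsf{stop}_j$, returning its register and the state of $M_j$. Write $r_1+r_2=(x,y)$. The action given by $\rho$ is a fixed symbol if the pair of states is bad, $(x,y)$ if it is accepting, and $x+y$ otherwise. Let $P'_1$ be $P_1$ with initial register $(1,1)$. We claim that
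\[
(P_1\parallel P_2)\triangleright\rho\ \sim_\hp\ (P'_1\parallel P_2)\triangleright\rho
\quad\text{iff}\quad L(M_1)\cap L(M_2)=\emptyset .
\]

View forth and back as a game in which Spoiler adds events and Duplicator answers. The labels force the two sides to follow the same runs of $M_1$ and $M_2$, and causality is then preserved automatically. Let $\delta$ be the difference between the values of $r_1+r_2$ on the two sides. Initially $\delta=(1,1)$. Duplicator's only choice is whether to flip coordinate $n\bmod2$ of $\delta$ at the $n$-th transition of either run.

Call a position \emph{safe} if its pair of states is bad, or $\delta=(0,0)$, or $\delta=(1,1)$ and the pair is not accepting. These are exactly the positions where stopping both threads produces the same final action on both sides. Spoiler can stop the threads at any time, so Duplicator wins iff she can keep every position safe.

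If there is a common word, Spoiler advances two accepting runs on it alternately, one transition at a time. No bad pair occurs, so flipping one coordinate of $(1,1)$ is never safe. If Duplicator never flips, the play reaches an accepting pair with $\delta=(1,1)$, which is not safe either.

If there is no common word, Duplicator keeps $\delta=(1,1)$ as long as no bad pair has occurred. During this time the lengths $n_1,n_2$ of the two runs differ by at most one, and the play passes through $(n,n)$ for every $n\le\min(n_1,n_2)$. So the two runs read the same letters, and no accepting pair occurs. At the first move leading to a bad pair, Duplicator flips. At that point $n_1\equiv n_2\pmod2$, and the coordinate flipped is $n_1\bmod2$. The next transition, in whichever run, lets her flip the other coordinate. From then on she keeps $\delta=(0,0)$. All positions are safe. \qed
\end{proof}

\section{Conclusions: related and future work}
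\label{se:conc}

We have shown that hp- and hhp-bisimilarity are decidable for PA, at the cost of bisimilarity for its sequential fragment. Any better bound for BPA carries over through Theorem~\ref{th:compl}.

The closest earlier work is that of Fr\"oschle, Jan\v{c}ar, Lasota and Sawa on BPP~\cite{FJLS10}, building on~\cite{Las03,FL05}. They compute both equivalences as greatest fixpoints, by comparing trees of initial actions labelled with the classes of their continuations. Those trees correspond to frames in which every block is a singleton, and the refinement in Theorem~\ref{th:compl} follows their scheme. The new elements here are the blocks created by joins, their treatment in polynomial time, and the reduction which handles the infinitely many continuations of a PA process. Without joins, profiles and remainders amount to the local and concurrent residuals of distributed bisimulation~\cite{CH89}. The use of normed BPP as a subroutine goes back to~\cite{Las03}.

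Baldan and Crafa~\cite{BC14} characterise hhp-bisimilarity on image-finite event structures by a logic which can bind events without executing them. The grammar $\G_\star$ uses this mechanism, and Theorem~\ref{th:local} bounds the number of events which must be remembered. In Section~\ref{se:values}, letting Duplicator profit from an unfaithful simulation is an idea from~\cite{Jan95}, and the hidden parities resemble those of~\cite{CFI92}.

Our results do not give an algorithm for interleaving bisimilarity on PA. There a sequential composition can be equivalent to a parallel one, as with $(a\parallel a)\cdot a$ and $a\parallel a\parallel a$, and such equations are the main difficulty in~\cite{HJ99}. Frames separate these two processes at once.

Several questions are left open. The strategy in Section~\ref{se:values} depends on the order in which the threads move, so that proof does not apply to hhp-bisimilarity, whose decidability with return values we do not know. We have also considered PA without communication and without a deadlock constant, and only the strong equivalences. With deadlock, successful termination is no longer determined by the event structure, and the colours of blocks would have to account for it.

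\end{document}
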